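\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\cO}{{\mathcal O}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Genus two components of a Brill-Noether locus and the fibres of the theta map.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_r$ be the theta map for vector bundles of rank $r\geq 3$ on a curve of genus $2$. We prove that its fibre over a general divisor $D$ is in bijection with the set of genus two components of $W^{r-1}_{r^2}(D)$. We also answer a question of Brivio and Verra: every Brill-Noether curve of $D$ comes from this fibre if and only if $r\leq 6$.
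\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be any smooth complex projective curve of genus $2$, let $J=\pic^0(C)$, and let ${\mathcal U}_r$ be the moduli space of semistable vector bundles of rank $r$ and degree $r$ on $C$. A general $[E]\in{\mathcal U}_r$ has a theta divisor
\[
\Theta_E=\{\alpha\in J\mid h^0(E\otimes\alpha)\geq 1\}.
\]
It belongs to the variety ${\mathcal T}_r$ of effective divisors numerically equivalent to $r\Theta$. This defines the theta map
\[
\theta_r:{\mathcal U}_r\dashrightarrow{\mathcal T}_r
\]
between varieties of dimension $r^2+1$. Beauville \cite{Be} proved that it is generically finite. Its degree is $1,2,30$ for $r=2,3,4$, see \cite{Pa}.

A smooth $D\in{\mathcal T}_r$ has genus $r^2+1$, and the Brill-Noether locus
\[
W:=W^{r-1}_{r^2}(D)=\{L\in\pic^{r^2}(D)\mid h^0(L)\geq r\}
\]
has expected dimension one. For general $D$, Brivio and Verra \cite{BV} attach to each $[E]\in\theta_r^{-1}(D)$ an irreducible component $C_E\cong C$ of $W$. Their main theorem says that the map $i_D:[E]\mapsto C_E$ is injective. This leaves the following problem.

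\medskip\noindent{\bf QUESTION} {\it Which components of $W$ are in the image of $i_D$?}

\medskip\noindent
We show that the answer depends only on the abstract curve $D$. To state the full result, let $A=\pic^0(J)$ act on $\pic(D)$ by tensor product. We call $L\in\pic^{r^2}(D)$ \emph{nondegenerate} if its $A$-orbit contains a line bundle without sections, and \emph{degenerate} otherwise.

\medskip\noindent{\bf THEOREM A} {\it Let $r\geq 3$ and let $D\in{\mathcal T}_r$ be general.

{\rm 1)} $i_D$ is a bijection from $\theta_r^{-1}(D)$ onto the set of irreducible components of $W$ which are curves of geometric genus two. Every other one-dimensional component has geometric genus at least $r^2-1$.

{\rm 2)} The open set of nondegenerate points of $W$ has pure dimension one. It consists of the curves $C_E$, which are pairwise disjoint, and of a residual curve meeting each of them. As $D$ varies, monodromy permutes the components of the residual curve transitively.}

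\medskip\noindent
The model is the case $r=2$, recalled in \cite{BV}, where $W$ consists of one curve $C_E$ and one curve of genus four.

Brivio and Verra proposed a different description of the image. They introduced a set $S_D$ of copies of $C$ in $W$, the \emph{Brill-Noether curves of $D$}, see Definition \ref{bn}. In their last remark they suggest that $i_D:\theta_r^{-1}(D)\to S_D$ should be bijective for general $D$. We settle this in every rank.

\medskip\noindent{\bf THEOREM B} {\it Let $r\geq2$ and let $D\in{\mathcal T}_r$ be any smooth curve. Then $i_D:\theta_r^{-1}(D)\to S_D$ is bijective if and only if $r\leq 6$. For $r\geq7$ the complement of its image is infinite.}

\medskip\noindent
Our tool is the Fourier-Mukai transform \cite{Mu}, already used by Raynaud \cite{Ra} to construct bundles without theta divisor. It turns a nondegenerate $L$ into a torsion sheaf on $A$, and $E$ is recovered as such a sheaf. The main difficulty comes from the degenerate line bundles, which fill components of $W$ of large dimension. We control them by the Bogomolov inequality, in the spirit of \cite{BL} and \cite{LR}. The Brill-Noether theory of curves in a \emph{primitive} class on a general abelian surface is developed in \cite{KLM} and \cite{BL}, whereas here the class of $D$ is divisible and $J$ is an arbitrary Jacobian. Part 2) of Theorem A also uses a dimension estimate of Yuan \cite{Yu}.

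\section{Notations and preliminary results.}

Let $\mathcal P$ be the Poincar\'e bundle on $J\times A$, with projections $p$ and $q$. Its restrictions are denoted by $P_a$ for $a\in A$ and by $P_\alpha$ for $\alpha\in J$. Fix $x_0\in C$. We take the Abel-Jacobi embedding $C\subset A$ for which ${\mathcal P}^{-1}|_{J\times C}$ is the Poincar\'e bundle of $C$ normalized at $x_0$.

The class of the principal polarization of $J$ or $A$ is denoted by $\Theta$, and $\equiv$ is numerical equivalence. For a sheaf $G$ on either surface we put $\deg G=c_1(G)\cdot\Theta$. Semistability on these surfaces refers to slope. The curves in $A$ of class $\Theta$ are the translates of $C$, and $C+a\neq C$ for $a\ne0$. Moreover
\begin{equation}\label{two}
\Gamma\cdot\Theta\geq2\quad\text{for every irreducible curve }\Gamma\subset A.
\end{equation}
Otherwise $\Gamma$ would be elliptic by the Hodge index theorem, and $C$ would map with degree one onto an elliptic quotient of $A$.

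By \cite{Mu} the functors
\[
\Phi=Rq_*(p^*(\,\cdot\,)\otimes{\mathcal P}),\qquad
\Psi=Rp_*(q^*(\,\cdot\,)\otimes{\mathcal P}^{-1})[2]
\]
are inverse equivalences between the derived categories of $J$ and $A$. They exchange rank and Euler characteristic and change the sign of the degree. They send the Chern character $(u,k\Theta,v)$ to $(v,-k\Theta,u)$.

From now on $D\in{\mathcal T}_r$ is smooth. The restriction $A\to\pic^0(D)$ is injective by the Lefschetz theorem. For a line bundle $M$ on $D$ we put
\[
M_a=M\otimes P_a,\qquad B(M)=R^0\Phi(M),\qquad Q(M)=R^1\Phi(M).
\]
An effective divisor $Z$ of large degree on $D$ gives an exact sequence
\begin{equation}\label{pres}
0\to B(M)\to V_0\stackrel{\phi}{\longrightarrow}V_1\to Q(M)\to0,
\end{equation}
where $V_0=\Phi(M(Z))$ and $V_1=\Phi(M(Z)|_Z)$ are vector bundles. The kernel and the cokernel of $\phi(a)$ are $H^0(M_a)$ and $H^1(M_a)$. The sheaf $B(M)$ is reflexive, hence locally free, and its rank is the general value of $h^0(M_a)$. The dual of the Picard bundle $V_0$ is ample \cite[Ch.~VII, \S2]{ACGH}. Therefore
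\begin{equation}\label{neg}
\text{every nonzero subsheaf of $B(M)$ has negative degree.}
\end{equation}

For $L\in\pic^{r^2}(D)$ we write $L'=\omega_D\otimes L^{-1}$ and
\[
\rho=\operatorname{rk}B(L)=\operatorname{rk}B(L'),\qquad
\delta=-\deg B(L),\qquad \delta'=-\deg B(L').
\]
Thus $L$ is degenerate if and only if $\rho>0$, and then $\delta,\delta'>0$. Relative duality gives
\begin{equation}\label{dual}
Q(L)^*\cong(-1)^*B(L').
\end{equation}
Let $T$ be the torsion subsheaf of $Q(L)$. Since $\deg\Phi(L)=-2r$, we obtain
\begin{equation}\label{sum}
\delta+\delta'+\deg T=2r.
\end{equation}
Finally let $\Xi\equiv\Theta$ be a divisor on $J$. Then $\Phi(\cO_J(\Xi))=N^{-1}$ for a line bundle $N\equiv\Theta$, so
\begin{equation}\label{twist}
H^0(L(-\Xi))=\Hom(N^{-1},\Phi(L))=H^0(B(L)\otimes N).
\end{equation}

\section{The line bundle $L_E$}

Let $E$ be a semistable bundle with $\Theta_E=D$. It is stable because $D$ is integral. We regard it as a sheaf on $A$ and put
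\[
L_E=R^1p_*(q^*E\otimes{\mathcal P}^{-1}).
\]
Locally this is the cokernel of a square matrix whose determinant defines the smooth curve $D$. So $L_E$ is a line bundle on $D$. We have $\Psi(E)=L_E[1]$, hence $\Phi(L_E)=E[-1]$. It follows that $L_E$ has degree $r^2$, and that $h^0((L_E)_a)$ equals $r$ for $a\in C$ and $0$ for $a\notin C$. In particular $L_E$ is nondegenerate, and its orbit meets $W$ exactly along
\[
C_E:=\{(L_E)_x\mid x\in C\}.
\]

\begin{prop}\label{bij}
The map $[E]\mapsto C_E$ is a bijection from $\theta_r^{-1}(D)$ onto the set of irreducible curves of $W$ contained in the orbit of a nondegenerate line bundle. These curves are pairwise disjoint.
\end{prop}

\begin{proof}
If $C_{E_1}$ meets $C_{E_2}$, the two curves lie in one orbit and so they coincide. Then $L_{E_2}=(L_{E_1})_a$ with $C+a=C$. Hence $a=0$, and applying $\Phi$ gives $E_1\cong E_2$.

Now let $L$ be nondegenerate and let $\Gamma\subset A$ be an irreducible curve along which $h^0(L_a)\geq r$. By (\ref{pres}) the sheaf $Q=Q(L)$ is pure of dimension one, with $c_1(Q)\equiv r\Theta$ and $\chi(Q)=0$. Its stalk at the generic point of $\Gamma$ needs at least $r$ generators, so it has length at least $r$. By (\ref{two}) the support cycle of $Q$ is exactly $r\Gamma$. Thus $\Gamma\equiv\Theta$, and we may assume $\Gamma=C$ after moving $L$ in its orbit.

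The generic stalk has length $r$ and needs $r$ generators, so it is killed by the ideal of $C$. By purity the same holds for $Q$. Therefore $Q$ is a vector bundle $E$ of rank $r$ and degree $r$ on $C$. The equality $\Psi(E)=L[1]$ shows that $\Theta_E=D$ and $L_E=L$. Having a theta divisor, $E$ is semistable.
\end{proof}

We now compare with \cite{BV}. For $x\in C$ let $b_x$ be the restriction to $D$ of the theta divisor $\{\omega_C(-x-y)\mid y\in C\}$. For any line bundle $H$ on $D$, the curve $\{H(-b_x)\mid x\in C\}$ is a translate of $C\subset A\subset\pic^0(D)$.

\begin{defi}[{\cite[\S6]{BV}}]\label{bn}
A Brill-Noether curve of $D$ is a curve $\{H(-b_x)\mid x\in C\}$, where $H\in\pic^{r^2+2r}(D)$ is nonspecial and $h^0(H(-b_x))=r$ for all $x\in C$. The set of these curves is $S_D$.
\end{defi}

We have $C_E\in S_D$. Indeed the corresponding $H$ is $L_E(\Xi)$ with $\Xi\equiv\Theta$, and $h^1(H)=h^0(L_E'(-\Xi))=0$ by (\ref{twist}).

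\begin{lem}
For general $E$ the curve $C_E$ is the one defined in \cite{BV}.
\end{lem}

\begin{proof}
Since $0\notin D$, we regard $D$ as a curve in $C^{(2)}$ through the map $x+y\mapsto\omega_C(-x-y)$. The bundle $F=E\otimes\omega_C$ is globally generated. The curve of \cite{BV} is $\{H_E(-b_x)\}\subset W$, where $H_E$ is the line bundle quotient of $H^0(F)\otimes\cO_D$ with kernel $H^0(F(-x))+H^0(F(-y))$ at a general point $x+y$.

Let $\pi:\widetilde D\to D$ be the double cover induced by $C\times C\to C^{(2)}$, and put $\lambda^{-1}=\pi_*\cO_{\widetilde D}/\cO_D$. The canonical bundle of $C^{(2)}$ is trivial along $D$. Hence $\lambda=\cO_D(b_{x_0}+b_{x_1})$, where $x_0+x_1\in|\omega_C|$. The cokernel of $H^0(F)\otimes\cO_D\to\pi_*{\rm pr}_1^*F$ is $L_E(-b_{x_0})$. So multiplication induces a surjection
\[
H^0(F)\otimes\lambda^{-1}\to L_E(-b_{x_0}).
\]
At a general $x+y$ the fibre of $\lambda^{-1}$ is spanned by $(1,0)$ and also by $(0,1)$. Therefore this map kills $H^0(F(-x))$ and $H^0(F(-y))$. It follows that $H_E=L_E(b_{x_1})$. The curve of \cite{BV} thus lies in $W$ and in the orbit of $L_E$, so it is $C_E$.
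\end{proof}

\section{The degenerate line bundles}

In this section $L\in\pic^{r^2}(D)$ is degenerate. We write $\widehat L=\Phi(L)$, $B=B(L)$ and $Q=Q(L)$. Let $B_1\subset B$ be the first step of the Harder-Narasimhan filtration, of rank $\rho_1$ and degree $-\delta_1$. It is a semistable vector bundle, and
\[
\Hom(B_1,B/B_1)=0,\qquad 0<\delta_1\leq\delta,\qquad \delta_1/\rho_1\leq\delta/\rho .
\]
By (\ref{neg}) all nonzero subsheaves of $B_1$ and of $B/B_1$ have negative degree. The Bogomolov inequality \cite[3.4.1]{HL} reads
\begin{equation}\label{bog}
-\chi({\mathcal End}\,B_1)=c_1(B_1)^2-2\rho_1\chi(B_1)\geq0.
\end{equation}
We consider the triangle
\begin{equation}\label{tri}
B_1\stackrel{j}{\longrightarrow}\widehat L\longrightarrow G\longrightarrow B_1[1].
\end{equation}
The cohomology sheaves of $G$ are $B/B_1$ in degree $0$ and $Q$ in degree $1$.

\begin{lem}\label{ext}
$\Ext^i(B_1,\widehat L)=0$ for $i\neq0,1$, and $\chi(B_1,\widehat L)=-r\delta_1$.
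\end{lem}

\begin{proof}
The second assertion is Riemann-Roch. For the first, only $i=2,3$ need a proof. By (\ref{neg}) and (\ref{dual}) every nonzero torsion free quotient of $Q$ has positive degree. Hence $\Hom(Q,B_1)=\Hom(Q,B/B_1)=0$. Serre duality gives
\[
\Ext^3(B_1,\widehat L)^*=\Hom(\widehat L,B_1[-1])=\Hom(Q,B_1)=0
\]
and $\Ext^2(B_1,\widehat L)^*=\Hom(\widehat L,B_1)$. Let $f$ belong to the last space. Since $\End(\widehat L)=\End(L)={\mathbb C}$, the composition $jf$ is a scalar. It acts as zero on $Q\neq0$, so $jf=0$. By (\ref{tri}), $f$ then comes from $\Hom(\widehat L,G[-1])=\Hom(Q,B/B_1)=0$.
\end{proof}

\begin{prop}\label{excess}
Assume $\delta\leq\rho$. Then $W$ has dimension at least two at all but finitely many of its points in the orbit of $L$.
\end{prop}

\begin{proof}
If $\rho\geq r$ the whole orbit lies in $W$, so assume $\rho<r$. The sheaf $V_0/B_1$ is torsion free. Hence the fibre of $B_1$ at $a$ injects into $H^0(L_a)$ for all but finitely many $a$. Take such an $a$ with $L_a\in W$. Replacing $L$ by $L_a$, we may assume $a=0$.

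Put $h^i=h^i({\mathcal End}\,B_1)$, and let $\{B_u\}_{u\in U}$ be the Kuranishi family of $B_1$, with base point $o$. Obstructions are traceless, so $U$ is defined by $h^2-1$ equations in a smooth germ of dimension $h^1$. Let $X$ be the germ at $(o,L,j)$ of the space of triples
\[
(u,M,f),\qquad u\in U,\quad M\in\pic^{r^2}(D),\quad f\in\Hom(B_u,\Phi(M)).
\]
By Lemma \ref{ext}, the groups $\Ext^i(B_u,\Phi(M))$ are computed near $(o,L)$ by a map of vector bundles ${\mathcal E}^0\to{\mathcal E}^1$ with $\operatorname{rk}{\mathcal E}^1-\operatorname{rk}{\mathcal E}^0=r\delta_1$. Thus $X$ is defined in the total space of ${\mathcal E}^0$ by $\operatorname{rk}{\mathcal E}^1$ equations, and
\[
\dim X\geq(h^1-h^2+1)+(r^2+1)-r\delta_1.
\]

Let $X'\subset X$ be the locus where $h^0(M)\geq r$. The cohomology of $M$ is computed by the square matrix $\phi(0)$, say of size $n$. Over $X$ the map $f(0)$ gives a subbundle of rank $\rho_1$ in its kernel. So $X'$ is the locus where an $n\times(n-\rho_1)$ matrix has rank at most $n-r$. It contains the base point and has codimension at most $r(r-\rho_1)$. Using (\ref{bog}) and $\delta_1\leq\rho_1$ we get
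\[
\dim X'\geq h^1-h^2+2+r(\rho_1-\delta_1)\geq h^0+2.
\]

It remains to see that the fibre of $X'\to W$ over $L$ has dimension at most $h^0$. A tangent vector to this fibre projects to the kernel of $\Ext^1(B_1,B_1)\to\Ext^1(B_1,\widehat L)$. By (\ref{tri}) this kernel is a quotient of $\Hom(B_1,B/B_1)=0$. So the vector lies in $\Hom(B_1,\widehat L)=\End(B_1)$, which has dimension $h^0$.
\end{proof}

\begin{teo}\label{notcomp}
Let $\Gamma\subset W$ be an irreducible curve in the orbit of a degenerate line bundle $L$. Then $\delta+\delta'\leq2\rho$, and $\Gamma$ is not an irreducible component of $W$.
\end{teo}

\begin{proof}
If $\rho\geq r$ the inequality follows from (\ref{sum}). Let $\rho<r$ and identify the orbit with $A$. The stalk of $Q$ at the generic point of $\Gamma$ has rank $\rho$ and needs at least $r$ generators. So its torsion has length at least $r-\rho$. Then $\deg T\geq2(r-\rho)$ by (\ref{two}), and (\ref{sum}) gives the inequality.

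The involution $L\mapsto L'$ preserves $W$ and exchanges $\delta$ and $\delta'$. We may therefore assume $\delta\leq\rho$ and apply Proposition \ref{excess}.
\end{proof}

\begin{lem}\label{cliff}
{\rm 1)} $4\rho_1\leq2c_1(B_1)^2\leq\delta_1^2$.

{\rm 2)} If $\delta\leq\rho$, then $h^0(L(-\Xi))>0$ for every divisor $\Xi\equiv\Theta$ on $J$.
\end{lem}

\begin{proof}
We first show that $\chi(B_1)\geq1$. For every $\alpha\in J$, neither $B_1\otimes P_\alpha^{-1}$ nor $(B/B_1)\otimes P_\alpha^{-1}$ has sections. For $\alpha\notin D$ the complex $\widehat L\otimes P_\alpha^{-1}$ has no hypercohomology, so (\ref{tri}) gives $H^1(B_1\otimes P_\alpha^{-1})=0$. Hence $\Psi(B_1)$ is locally an injective map of vector bundles in degrees $-1$ and $0$. In other words it is a sheaf, of rank $\chi(B_1)$ and degree $\delta_1$. It has the nonzero map $\Psi(j)$ to $L$. If it were torsion, its support would contain $D$ and we would have $\delta_1\geq2r$. But $\delta_1\leq\delta<2r$ by (\ref{sum}). So $\chi(B_1)\geq1$.

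Now 1) follows from (\ref{bog}) and the Hodge index theorem. For 2) take $N$ as in (\ref{twist}). The bundle $B_1\otimes N$ is semistable of positive slope, so $h^2(B_1\otimes N)=0$. Therefore $h^0(B_1\otimes N)\geq\chi(B_1)-\delta_1+\rho_1\geq1$.
\end{proof}

\section{The Brill-Noether curves of $D$}

The next two propositions prove Theorem B.

\begin{prop}
If $r\leq6$, every Brill-Noether curve of $D$ is of the form $C_E$.
\end{prop}

\begin{proof}
Let $H$ be as in Definition \ref{bn} and put $L=H(-b_{x_0})$. By Proposition \ref{bij} it suffices to show that $L$ is nondegenerate. Suppose it is degenerate, so that $1\leq\rho\leq r\leq6$.

We have $h^0(L'(-b_{x_0}))=h^1(H)=0$. Lemma \ref{cliff} 2), applied to $L'$, gives $\delta'\geq\rho+1$. Then $\delta\leq\rho-1$ by Theorem \ref{notcomp}. By Lemma \ref{cliff} 1) we have $\delta/\rho\geq\delta_1/\rho_1\geq4/\delta_1$, so
\[
4\rho\leq\delta\delta_1\leq(\rho-1)^2.
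\]
This forces $\rho=6$ and $\delta=\delta_1=5$. Hence $B_1=B$, and $c_1(B)^2=12$ by Lemma \ref{cliff} 1). The class $\gamma=-c_1(B)-2\Theta$ then satisfies $\gamma^2=0$ and $\gamma\cdot\Theta=1$. On an abelian surface such a class is represented by an elliptic curve, contrary to (\ref{two}).
\end{proof}

\begin{prop}\label{counter}
If $r\geq7$, infinitely many Brill-Noether curves of $D$ consist of degenerate line bundles.
\end{prop}

\begin{proof}
Put $d=\lceil\sqrt r\,\rceil$ and $d'=r-d$. Since $r\geq7$, we have $d\geq3$ and $r\geq2d+1$. For a line bundle of class $k\Theta$ with $0<k<r$, restriction to $D$ is an isomorphism on sections. So the restriction has $h^0=k^2$ and $h^1=(r-k)^2$.

Choose $N\equiv d\Theta$ on $J$ and put $N'=\cO_J(D)\otimes N^{-1}$. Let $Z,Z'$ be general effective divisors on $D$ of degrees $d^2-r$ and $d'^2-r$. We set
\[
M=N|_D(-Z),\qquad M'=N'|_D(-Z'),\qquad L=M(Z').
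\]
Then $\deg L=r^2$ and $L'=M'(Z)$. We have $h^0(M)=r$ and $h^1(M)=r+\deg Z'$. As $Z'$ is general, $h^0(L)=r$, hence also $h^0(L')=r$. On the other hand $h^0(M_a)\geq r$ and $h^0(M'_a)\geq r$ for all $a$. So $L$ is degenerate with $\rho=r$, and $B(L)=B(M)$, $B(L')=B(M')$.

\smallskip\noindent{\bf Claim}: $\delta=2d$ and $\delta'=2d'$.

\smallskip
The bundle $B(N|_D)=\Phi(N)$ has degree $-2d$. We subtract the points of $Z$ one at a time and check that the degree does not change. Let $M_0$ be one of the intermediate line bundles. It satisfies $h^0(M_0)=\operatorname{rk}B(M_0)\geq r$. Since $N$ is very ample, $M_0$ is base point free by the general position theorem.

Let $\Sigma\subset D\times A$ be the zero locus of the evaluation $q^*B(M_0)\to p^*M_0\otimes{\mathcal P}$. It misses $D\times\{0\}$, so a two-dimensional component of $\Sigma$ would be the product of $D$ with a curve. This is impossible, because the fibre of $B(M_0)$ at $a$ injects into $H^0((M_0)_a)$ for all but finitely many $a$. Hence $\dim\Sigma\leq1$. For general $\alpha\in D$ the map $B(M_0)\to P_\alpha$ is thus surjective outside a finite set. Its kernel $B(M_0(-\alpha))$ therefore has the same degree as $B(M_0)$. The argument for $M'$ is identical, and the claim follows.

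\smallskip
By (\ref{sum}) we now have $\deg T=0$. So $Q(L)$ is locally free outside a finite set, that is, $h^0(L_a)=r$ for all but finitely many $a$.

Next we show that $H=L(b_{x_0})$ is nonspecial. Its Serre dual is $N'|_D(-b_{x_0}+Z-Z')$. The bundle $N'|_D(-b_{x_0})$ has $h^0=(d'-1)^2$ and $h^1=(d+1)^2\geq\deg Z$. So adding the general divisor $Z$ does not change $h^0$. Subtracting $Z'$ then removes all sections, because
\[
\deg Z'-(d'-1)^2=r-2d-1\geq0.
\]

For general $a\in A$ the bundle $H_a$ is nonspecial, and the curve $\{H_a(-b_x)\}$ avoids the finitely many points of the orbit where $h^0>r$. All these curves belong to $S_D$.
\end{proof}

\begin{rem}
In this construction $Z'$ is the base divisor of $|L|$. So for $r\geq7$ and every smooth $D$ we have $\dim W\geq(r-\lceil\sqrt r\,\rceil)^2-r$.
\end{rem}

\section{The residual curve}

Let $r\geq3$. We denote by $\mathcal W$ the variety of pairs $(D,L)$ with $D\in{\mathcal T}_r$ smooth and $L\in W^{r-1}_{r^2}(D)$ nondegenerate. It is a determinantal locus in an open subset of the relative Picard variety. So each of its components has dimension at least $2(r^2+1)-r^2=r^2+2$. A general point of each component has $h^0(L)=r$, by \cite[Ch.~IV, Lemma 3.5]{ACGH}.

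Since $\theta_r$ is dominant, a general $\Theta_E$ is smooth. By Proposition \ref{bij} the pairs $(\Theta_E,L)$ with $\Theta_E$ smooth and $L\in C_E$ form an irreducible set of dimension $r^2+2$. Let ${\mathcal W}_0\subset\mathcal W$ be its closure.

Below, the support of a pure one-dimensional sheaf is counted with multiplicities.

\begin{lem}\label{yuan}
Let $\Gamma=\sum k_i\Gamma_i$ be a curve on a smooth projective surface with canonical class $K$, the $\Gamma_i$ being distinct and integral. A family of pairwise nonisomorphic simple pure sheaves with support $\Gamma$ has dimension at most
\[
1+\frac12\Big(\Gamma^2+\sum k_i^2\max(0,K\cdot\Gamma_i)\Big).
\]
\end{lem}

\begin{proof}
By \cite[Theorem 4.1]{Yu}, the stack of pure sheaves with support $k_i\Gamma_i$ has dimension at most $\frac12k_i^2(\Gamma_i^2+\max(0,K\cdot\Gamma_i))$. Suppose that $\Gamma'$ and $\Gamma''$ have no common component. A pure sheaf with support $\Gamma'+\Gamma''$ is an extension of pure sheaves with supports $\Gamma'$ and $\Gamma''$. Between these we have $\Hom=\Ext^2=0$ and $\dim\Ext^1=\Gamma'\cdot\Gamma''$. This bounds the stack for $\Gamma$ by induction. The term $1$ accounts for the scalar automorphisms.
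\end{proof}

Let $\sigma:Y\to A$ be the blowing up of $0$, with exceptional curve $e=K_Y$. We identify $Y$ with $C^{(2)}$. Then $\beta=\sigma^*\Theta-e$ is the ample class of the curves $C_x=\{x+y\mid y\in C\}$, and $\beta^2=\beta\cdot e=1$.

Let $(D,L)\in\mathcal W$ with $h^0(L)=r$, and put $Q=Q(L)$. Near $0$ the sheaf $Q$ is the cokernel of an $r\times r$ matrix $\phi$ vanishing at $0$. We define
\[
F_L=\ker(\sigma^*Q\to\sigma^*Q|_e).
\]
If $t$ is a local equation of $e$, then $F_L$ is locally the cokernel of $t^{-1}\sigma^*\phi$. So $F_L$ is pure, its support has class $r\beta$, and $\chi(F_L)=-r$. The same description gives an exact sequence
\[
0\to\cO_e(-1)^r\to\sigma^*Q\to F_L(e)\to0.
\]
Hence $\sigma_*F_L(e)=Q$, and $\End(F_L)$ injects into $\End(Q)={\mathbb C}$. Thus $F_L$ is simple and determines $(D,L)$. The construction works in families over a reduced base on which $h^0(L)=r$.

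\begin{prop}\label{atmost}
${\mathcal W}_0$ is an irreducible component of $\mathcal W$. There is at most one other component, and it has dimension $r^2+2$.
\end{prop}

\begin{proof}
Let $(D,L)$ be a general point of a component $\mathcal X$, and let
\[
\Gamma=k_0e+\sum_{i\geq1}k_i\Gamma_i\equiv r\beta
\]
be the support of $F_L$. For $i\geq1$ put $m_i=\Gamma_i\cdot e\geq0$ and $s_i=\Gamma_i\cdot\beta\geq1$. We have $k_0+\sum k_is_i=r$ and $\sum k_im_i=r+k_0$.

\smallskip\noindent
(a) \emph{Suppose that $\Gamma$ is reduced.} The line bundles of class $r\beta$ on $C^{(2)}$ correspond to the bundles $M\in\pic^r(C)$, and their spaces of sections are ${\rm Sym}^2H^0(M)$. So the curves of class $r\beta$ form an irreducible variety $\mathcal H$ of dimension $\binom r2+1$. A general member is smooth and connected, because $\beta$ is ample and a general $M$ is base point free.

By Lemma \ref{yuan} the general fibres of ${\mathcal X}\dashrightarrow\mathcal H$ have dimension at most $\binom{r+1}2+1$. The two numbers add up to $r^2+2$. Hence $\dim{\mathcal X}=r^2+2$, and the sheaves $F_L$ are dense in the irreducible variety of line bundles with $\chi=-r$ on the smooth curves of $\mathcal H$. At most one component $\mathcal X$ has this property.

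\smallskip\noindent
(b) \emph{Suppose that $\Gamma=r\Gamma_1$.} Then $\sigma(\Gamma_1)=C-x$ for some $x\in C$. So $Q$ is a translate of a simple sheaf $G$ with support $rC$, whose fibre at $x$ has dimension $r$. By Lemma \ref{yuan}, applied on $A$, the sheaves $G$ depend on at most $r^2+1$ parameters. Since $\dim{\mathcal X}\geq r^2+2$, the same $G$ occurs with infinitely many points $x$. Thus the orbit of $L$ contains a curve of $W$. Proposition \ref{bij} gives ${\mathcal X}={\mathcal W}_0$.

\smallskip\noindent
(c) \emph{No other case occurs.} Suppose that $\Gamma$ is nonreduced and not of the form $r\Gamma_1$. The curve $\Gamma_i$ moves in a family of dimension at most $n_i=h^0(\cO_{\Gamma_i}(\Gamma_i))$. So Lemma \ref{yuan} gives
\[
\dim{\mathcal X}\leq1+\frac12\Big(r^2+\sum_{i\geq1}\tau_i\Big),\qquad \tau_i:=k_i^2m_i+2n_i.
\]
We will show that $\tau_i\leq rk_is_i$. This yields $\dim{\mathcal X}\leq r^2+1$, a contradiction.

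Fix $i$ and write $k,m,s,n,\tau$ for the corresponding numbers. The bundle $\cO_{\Gamma_i}(\Gamma_i)=\omega_{\Gamma_i}(-e)$ is special. Clifford's inequality holds for line bundles on an integral Gorenstein curve, so $n=0$ or $2n\leq\Gamma_i^2+2$. By the Hodge index theorem $2n\leq s^2+2$ in both cases.

Let $s=1$. Then $n\leq1$ and $k\leq r-1$. If $\Gamma_i$ is some $C_x$, then $m=1$. Otherwise $x\mapsto C_x\cap\Gamma_i$ is a map of degree two from $C$ to $\Gamma_i$. In that case $\sigma(\Gamma_i)\subset A$ has geometric genus at most one, so it is smooth and $m\leq1$. Hence $\tau\leq k^2+2\leq rk$.

Let $s\geq2$. Since $\sigma^*\Theta=\beta+e$ is nef, we have $k(s+m)\leq2r$. If $k\geq2$, we use $r\geq ks$ to get
\[
rks-\tau\geq rk(s-2)+k^2s-s^2-2\geq k^2s(s-1)-s^2-2\geq0.
\]
If $k=1$ and $n=0$, then $\tau=m\leq2r\leq rs$. Finally let $k=1$ and $n>0$. The Hodge index theorem on $A$ gives $\Gamma_i^2+m^2\leq(s+m)^2/2$. Therefore
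\[
\tau\leq m+\Gamma_i^2+2\leq s^2+s+2+(m-s)-\tfrac12(m-s)^2\leq s^2+s+\tfrac52.
\]
As $\tau$ is an integer, $\tau\leq s^2+s+2\leq s(s+2)$. Some other component of $\Gamma$ is multiple, so $s+2\leq r$ and $\tau\leq rs$.

\smallskip
Thus all components have dimension $r^2+2=\dim{\mathcal W}_0$, and the statement follows.
\end{proof}

\section{The fibres of the theta map}

We can now prove Theorem A. Let $r\geq3$ and let $D$ be general.

\begin{proof}[Proof of part 2)]
By Proposition \ref{atmost} the nondegenerate points of $W$ form an open set of pure dimension one. So the finitely many curves $C_E$ are irreducible components of $W$. They are pairwise disjoint by Proposition \ref{bij}.

We have $W\neq C_E$. Otherwise $W$ would have the expected dimension. The class of $C_E$ would then be a positive rational multiple of $\vartheta^{r^2}$, where $\vartheta$ is the theta class of $\pic^{r^2}(D)$, see \cite[Ch.~VII, \S4]{ACGH}. This is impossible because $C_E$ is contracted in $\pic^{r^2}(D)/A$.

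The locus $W$ is connected by \cite{FL}, since the Brill-Noether number is positive. So $C_E$ meets another component of $W$. This component contains nondegenerate points and is not in the image of $i_D$. Hence the second component of $\mathcal W$ exists and dominates ${\mathcal T}_r$. Its general fibre is the residual curve. Its irreducibility gives the statement on monodromy.
\end{proof}

\begin{proof}[Proof of part 1)]
After a generically finite base change, and over a dense open set of the base, the components of $W$ move in families. In each family the dimension, the geometric genus of a curve, and the property of lying in an $A$-orbit may be taken constant. So it suffices to treat a very general $D$.

The class $r\Theta$ is very ample. By Ciliberto and van der Geer \cite{CG}, the Jacobian of a very general hyperplane section of a smooth complex projective surface is simple modulo the Picard variety of the surface. So $\pic^0(D)/A$ is a simple abelian variety of dimension $r^2-1$.

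Let $\Gamma$ be a one-dimensional component of $W$. If $\Gamma$ is not contained in an $A$-orbit, the Jacobian of its normalization surjects onto $\pic^0(D)/A$. Its geometric genus is then at least $r^2-1>2$. If $\Gamma$ is contained in an orbit, this orbit is nondegenerate by Theorem \ref{notcomp}. Proposition \ref{bij} then gives $\Gamma=C_E$ for a unique $[E]\in\theta_r^{-1}(D)$. Conversely each $C_E$ is a component of genus two, by part 2).
\end{proof}

\begin{rem}
By Theorem A the degree of $\theta_r$ is the number of genus two components of $W$. For instance, by \cite{Pa}, the locus $W^3_{16}(D)$ of a general $D\in{\mathcal T}_4$ has exactly $30$ of them. We do not obtain a formula for this number in arbitrary rank. We also leave open whether the residual curve is irreducible for $r\geq3$, as it is for $r=2$.
\end{rem}

\end{document}
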